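\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Characteristic Classes, Vertex Operators, and Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlsson attached an operator $Y(a,f,z)$ on the infinite wedge representation to each
characteristic class $f$ on a two-step flag variety. He identified the operators with $f=1$,
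and asked whether the others can be included in the vertex algebra. We show that they can:
inserting a shifted Schur class gives the field of the corresponding wedge basis vector,
multiplied by a content polynomial. The formula holds for every complex charge, and recovers every field.
We also find the exact order of locality for Schur positive classes, and extend the formula to
framed sheaves of any rank. Finally, for the full torus acting on the Hilbert scheme of points on $\C^2$,
we determine which tautological insertions in the Ext operator are local. Unless the torus
preserves the symplectic form, they give nothing but derivatives of the Ext operator.
\end{abstract}

\section{Introduction}

Let $\cV_m$ be the charge $m$ part of the infinite wedge representation, with its basis
\[e_{\mu,m}=e_{m+\mu_1}\wedge e_{m+\mu_2-1}\wedge e_{m+\mu_3-2}\wedge\cdots\]
indexed by partitions. The sum $\cV=\bigoplus_{m\in\Z}\cV_m$ is a vertex superalgebra \cite{K},
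so every basis vector $e_{\lambda,a}$ has a field $\cY(e_{\lambda,a},z)$.
For $\lambda=\emptyset$ this field is an exponential of Heisenberg operators. The remaining fields are its descendants.

Much of this structure is visible on Hilbert schemes of points on a surface. Nakajima \cite{Nak} and
Grojnowski \cite{Groj} constructed the Heisenberg action. Lehn \cite{L} and Li, Qin and Wang \cite{LQW}
studied multiplication by tautological classes, and found zero modes of fields when the canonical class vanishes.
The terms involving the canonical class were recently computed by Li and Shi \cite{LS}.
Carlsson and Okounkov \cite{CO} proved that the Euler class of the Ext bundle on a product of two Hilbert schemes
defines an exponential vertex operator $\bW$. There are versions in $K$-theory \cite{CNO}, and in higher rank, where the
statement is the AGT relation \cite{AFLT,FL,Neg}. These formulas concern the Euler class with no further insertion.

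In \cite{C}, Carlsson defined operators $Y(a,f,z)$, for $a\in\Z$ and a symmetric function $f$,
as limits of flag correspondences $U\subset V$ between Grassmannians, weighted by the class $f(V/U)$.
He proved that they are mutually local, of an unspecified order. For $f=1$ he showed that they equal
$\cY(e_{\emptyset,a},z)$, and also equal $\bW$ for the circle acting on $\C^2$ with weights $(t,-t)$.
For other $f$ translation covariance fails, and he asked whether these operators can nevertheless be included in the vertex algebra.
The flag correspondences on finite Grassmannians are now known to generate a Clifford algebra \cite{X,KV};
see \cite{DM} for a related link between cohomological Hall algebras and vertex algebras.

In this paper we answer Carlsson's question by the formula
\begin{equation}\label{intro}
Y(a,\sigma_\lambda,z)=\prod_{(i,j)\in\lambda}(a+j-i)\cdot z^{|\lambda|}\,\cY(e_{\lambda,a},z),
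\end{equation}
valid for all partitions $\lambda$ and all $a\in\C$ (Theorem \ref{main}). Here $\sigma_\lambda$ is a shifted Schur function
of Okounkov and Olshanski \cite{OO}, evaluated on the virtual bundle $V-U$. These functions are known to describe equivariant Schubert
calculus on the infinite Grassmannian \cite{LiS}. For positive integers $a$,
\eqref{intro} is an operator form of the binomial formula \cite[Theorem 5.1]{OO}, and we pass to general $a$ by interpolation.
We also obtain an explicit order of locality, which is exact for all Schur positive classes (Theorem \ref{locality}).

We then extend \eqref{intro} to framed sheaves of rank $r$ (Theorem \ref{rank}), where it becomes a
family of commutation relations with $W_{1+\infty}$ at central charge $r$. The Ext operator without insertions was studied in this setting
by Kanno, Matsuo and Zhang \cite{KMZ} and by Gavrylenko and Marshakov \cite{GM}. Our contribution is to identify the insertions with descendant fields.

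Since the theorem of \cite{CO} holds for arbitrary weights $(t_1,t_2)$, one would most like to remove the hypothesis $t_1+t_2=0$ as well.
We prove that this is impossible (Theorem \ref{hilb}). Consider $\bW$ with an arbitrary insertion of tautological classes from the two Hilbert schemes.
If $t_1+t_2=0$, the resulting operators that are local relative to $\bW$ are exactly the $Y(a,f,z)$.
If $t_1+t_2\ne0$, they are exactly the polynomials in $z\partial_z$ applied to $\bW$.
We do not treat compact surfaces or $K$-theory.

\section{Grassmannians}

We recall the fixed-point data of \cite{C}, setting the equivariant parameter $t$ equal to $1$.
Let $\cH^N$ be the representation of the circle with weights $-N<k\le N$. The fixed $(N+m)$-planes in $\cH^N$ are the
subspaces $V_{\mu,m}$ with weights $m+\mu_i-i+1$. In the limit $N\to\infty$, their characters are
\[V_{\mu,m}=q^m\left(\frac1{1-q^{-1}}+(q-1)B_\mu\right),\qquad B_\mu=\sum_{(i,j)\in\mu}q^{j-i}.\]
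We allow $m\in\C$, which amounts to twisting by a character of a second circle. Throughout,
\[U=V_{\mu,m},\qquad V=V_{\nu,n},\qquad a=n-m.\]

The flag variety $U\subset V$ is cut out by a section of $\Hom(U,V^\perp)$. Subtract from the character of this bundle
its value at $\mu=\nu=\emptyset$, and discard the weights that grow with $N$, as the normalization in \cite{C} does. What remains is
\begin{equation}\label{E}
\overline{V_{\emptyset,m}}\,V_{\emptyset,n}-\overline{U}\,V
=q^{a}\left(\sum_{\square\in\mu}q^{\mathsf a_\nu(\square)+\mathsf l_\mu(\square)+1}
+\sum_{\square\in\nu}q^{-\mathsf a_\mu(\square)-\mathsf l_\nu(\square)-1}\right),
\end{equation}
where the bar sends $q$ to $q^{-1}$, and $\mathsf a,\mathsf l$ are the possibly negative arm and leg lengths.
This is also the character of the Ext bundle on the Hilbert scheme \cite{CO}. Its Euler class is
\[Z_{\mu\nu}(a)=\prod_{\square\in\mu}(a+\mathsf a_\nu(\square)+\mathsf l_\mu(\square)+1)
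\prod_{\square\in\nu}(a-\mathsf a_\mu(\square)-\mathsf l_\nu(\square)-1).\]
Writing $H_\mu$ for the product of the hook lengths, we have
\begin{equation}\label{Zsym}
Z_{\mu\mu}(0)=(-1)^{|\mu|}H_\mu^2,\qquad Z_{\nu\mu}(-a)=(-1)^{|\mu|+|\nu|}Z_{\mu\nu}(a).
\end{equation}

Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions. Define $f(V-U)$ for $f\in\Lambda$ by
\begin{equation}\label{VU}
(V-U)\big|_{q=e^x}=a+\sum_{k\geq1}p_k(V-U)\frac{x^k}{k!}.
\end{equation}
For fixed $\mu,\nu$, this is a polynomial in $a$ and $m$. For instance,
$p_1(V-U)=|\nu|-|\mu|+am+a(a+1)/2$. If $U\subset V$, then $f(V-U)$ is $f$ evaluated on the weights of $V/U$.
If $V\subset U$, it is $\bar f$ evaluated on the weights of $U/V$, where $f\mapsto\bar f$ is the involution $p_k\mapsto-p_k$.

The shifted Schur function $s^*_\lambda$ is given, in any number $a\ge\ell(\lambda)$ of variables, by
\[s^*_\lambda(x_1,\dots,x_a)=\frac{\det\left[(x_j+a-j)^{\downarrow l_i}\right]}{\det\left[(x_j+a-j)^{\downarrow (a-i)}\right]},
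\qquad l_i=\lambda_i+a-i,\]
where $x^{\downarrow l}=x(x-1)\cdots(x-l+1)$. It is a polynomial, independent of $a$, in the sums
$p_k^*=\sum_i((x_i-i)^k-(-i)^k)$, and its highest term is $s_\lambda$ \cite[Section 1]{OO}.
Define $\sigma_\lambda\in\Lambda[a]$ by substituting in this polynomial
\[p_k^*\mapsto\sum_{j=0}^k\binom kj(-a-1)^{k-j}p_j-\sum_{i=1}^a(-i)^k,\qquad p_0=a,\]
where the last sum is read as a polynomial in $a$. For every $a\in\C$, $\sigma_\lambda$ equals $s_\lambda$ plus terms of lower degree,
so the $\sigma_\lambda$ are a basis of $\Lambda$. Let
\[(a)_\lambda=\prod_{(i,j)\in\lambda}(a+j-i).\]
If $a\ge\ell(\lambda)$ is a positive integer, the substitution is the change of variables $k_j=x_j+a-j+1$, and $(a)_\lambda=\prod_i l_i!/(a-i)!$. Hence
\begin{equation}\label{sigma}
\sigma_\lambda(k_1,\dots,k_a)=(a)_\lambda\,\det\binom{k_j-1}{l_i}\Big/\det\binom{k_j-1}{a-i}.
\end{equation}

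\section{Vertex Operators}

For $m\in\C$, let $\cV_m$ be the vector space with basis $e_{\mu,m}$. For $a\in\C$ and $f\in\Lambda$, define
\begin{equation}\label{Y}
Y(a,f,z)\,e_{\mu,m}=\sum_\nu z^{am+|\nu|-|\mu|}\,\frac{(-1)^{|\mu|}Z_{\mu\nu}(a)}{H_\mu H_\nu}\,f(V-U)\,e_{\nu,m+a}.
\end{equation}
When $a,m\in\Z$, these are the operators of \cite[Section 3]{C} in the normalized fixed-point basis, with our choice of signs.

Identify $\cV_m$ with $\Lambda$ by $e_{\mu,m}\mapsto s_\mu$. For $k>0$ let $\alpha_{-k}=p_k$ and $\alpha_k=k\,\partial/\partial p_k$,
and let $\alpha_0=m$. Put $Q^ae_{\mu,m}=e_{\mu,m+a}$, and
\[\Gamma(a,z)=Q^az^{a\alpha_0}\exp\left(a\sum_{k>0}\frac{\alpha_{-k}z^k}k\right)\exp\left(-a\sum_{k>0}\frac{\alpha_kz^{-k}}k\right).\]
The field of a vector in $\cV_a$ is defined by linearity from
\begin{equation}\label{cY}
\cY(\alpha_{-k_1}\cdots\alpha_{-k_s}e_{\emptyset,a},z)=
\no{\partial^{(k_1-1)}\alpha(z)\cdots\partial^{(k_s-1)}\alpha(z)\,\Gamma(a,z)},
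\end{equation}
where $\alpha(z)=\sum_k\alpha_kz^{-k-1}$, $\partial^{(l)}=\partial_z^l/l!$, and normal ordering moves the $\alpha_k$ with $k\ge0$ to the right.
At $z=1$, its matrix elements are polynomials in $a$ and $m$.

We use two known facts. The first is the boson-fermion correspondence \cite[Chapter 5]{K}. It says that for integer charges,
\eqref{cY} is the free fermion vertex superalgebra structure on $\cV$, generated by
\[\psi(z)=\Gamma(1,z)=\sum_k\psi_kz^{k-1},\qquad\psi^*(z)=\Gamma(-1,z)=\sum_k\psi_k^*z^{-k},\]
where $\psi_k$ is wedging with $e_k$, and $\psi_k^*$ is its adjoint. The second is
\begin{equation}\label{base}
Y(a,1,z)=\Gamma(a,z),
\end{equation}
which is \cite[Theorem 2]{C} for integer charges, and the case $t_1+t_2=0$ of \cite[Theorem 1]{CO} in general.

Set $\chi_l(z)=\sum_kk^l\psi_kz^k$ and $\chi_l^*(z)=\sum_kk^l\psi_k^*z^{-k}$.

\begin{lemma}\label{fermions}
Let $a\ge\ell(\lambda)$ be a positive integer, and $l_i=\lambda_i+a-i$. On $\cV$ we have
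\begin{equation}\label{wedge}
\begin{split}
\cY(e_{\lambda,a},z)&=\partial^{(l_1)}\psi(z)\cdots\partial^{(l_a)}\psi(z)\\
&=z^{-|\lambda|-a(a+1)/2}\sum_{k_1>\dots>k_a}\det\binom{k_j-1}{l_i}\,z^{k_1+\dots+k_a}\,\psi_{k_1}\cdots\psi_{k_a}.
\end{split}
\end{equation}
Moreover, there are nonzero constants $C_a,C_a'$, independent of $\lambda$, such that
\begin{align*}
Y(a,s_\lambda,z)&=C_a\,z^{-a(a+1)/2}\,\chi_{l_1}(z)\cdots\chi_{l_a}(z),\\
Y(-a,\bar s_\lambda,z)&=C'_a\,z^{-a(a-1)/2}\,\chi^*_{l_1}(z)\cdots\chi^*_{l_a}(z).
\end{align*}
\end{lemma}

\begin{proof}
Since $e_{\lambda,a}=\psi_{l_1+1}\cdots\psi_{l_a+1}e_{\emptyset,0}$, its field is the normally ordered product of the $\partial^{(l_i)}\psi(z)$.
The $\psi_k$ anticommute, so the normal ordering may be dropped, and expanding gives \eqref{wedge}.

For $\lambda=\emptyset$, the determinant is a nonzero multiple of $\prod_{i<j}(k_i-k_j)$. The operator $\psi_{k_1}\cdots\psi_{k_a}$
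has a nonzero matrix element from $U$ to $V$ exactly when $U\subset V$ and the $k_j$ are the weights of $V/U$.
By \eqref{Y} and \eqref{base}, we therefore get $Y(a,s_\lambda,z)$ by multiplying each term by $s_\lambda(k_1,\dots,k_a)$.
This replaces the Vandermonde determinant by $\det(k_j^{l_i})$, and gives the second formula.
The third follows in the same way from $\Gamma(-a,z)=\partial^{(a-1)}\psi^*(z)\cdots\partial^{(0)}\psi^*(z)$.
\end{proof}

The same argument shows that $Y(a,s_\lambda,z)$ and $Y(-a,\bar s_\lambda,z)$ vanish if $\ell(\lambda)>a$.

\section{Locality}

Write $\{\,,\}$ for the supercommutator, where operators of integer charge $a$ have the parity of $a$.
By Lemma \ref{fermions}, operators whose charges have the same sign supercommute, as was shown in \cite{C}.
For opposite signs, let $a,b$ be positive integers, and $c=\min(a,b)$. Let $f$ and $g$ be nonzero symmetric polynomials
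in $a$ and $b$ variables respectively. Write $\deg_cf$ for the largest value of $\lambda_1+\dots+\lambda_c$ among the
Schur polynomials $s_\lambda$ that occur in $f$, and similarly for $g$.

\begin{thm}\label{locality}
Let $K=ab+\deg_cf+\deg_cg$. Then on $\cV$,
\[(z-w)^K\{Y(a,f,z),Y(-b,\bar g,w)\}=0.\]
If the Schur coefficients of $f$ and $g$ are nonnegative, then no smaller exponent has this property.
\end{thm}

\begin{proof}
First let $f=s_\lambda$ and $g=s_\kappa$, and put $l_i=\lambda_i+a-i$, $n_j=\kappa_j+b-j$. The contractions of $\chi_l(z)$ with $\chi_n^*(w)$,
in the two possible orders, are
\[\sum_{k\le0}k^{l+n}(z/w)^k,\qquad\sum_{k>0}k^{l+n}(z/w)^k.\]
The first, and minus the second, are the expansions at $x=w/z=0$ and $x=\infty$ of $R_{l+n}(x)$, where
\[R_s(x)=(-x\partial_x)^s\frac1{1-x}=\frac{(-1)^ss!}{(1-x)^{s+1}}\big(1+O(1-x)\big).\]
By Lemma \ref{fermions} and Wick's theorem, the two terms in the supercommutator are therefore, up to a common monomial factor, the two expansions of
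\begin{equation}\label{wick}
\sum_{|I|=|J|}\pm\det\big(R_{l_i+n_j}(w/z)\big)_{i\in I,j\in J}\ 
\no{\prod_{i\notin I}\chi_{l_i}(z)\prod_{j\notin J}\chi^*_{n_j}(w)}.
\end{equation}
Here $I\subset\{1,\dots,a\}$ and $J\subset\{1,\dots,b\}$, and the signs do not depend on $\lambda,\kappa$.

The term $(I,J)$ has a pole at $z=w$ of order at most $\sum_Il_i+\sum_Jn_j+|I|$. This number has a unique maximum, at
$I=J=\{1,\dots,c\}$, where it equals
\[c(a+b-c)+\sum_{i\le c}(\lambda_i+\kappa_i)=ab+\sum_{i\le c}(\lambda_i+\kappa_i).\]
The first claim follows by linearity.

For general $f,g$, the supercommutator is now the difference of the two expansions of $P(z,w)/(z-w)^K$, where $P$ is a combination of normally
ordered products with Laurent polynomial coefficients. Its product with $(z-w)^{K-1}$ is $P(w,w)\delta(z-w)$, so we must show that $P(w,w)\neq0$.

Only the pairs $(\lambda,\kappa)$ attaining both $\deg_cf$ and $\deg_cg$ contribute to $P(w,w)$. Up to a nonzero factor common to all of them,
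such a pair contributes the product of its two Schur coefficients and
\[\det\big((l_i+n_j)!\big)_{i,j\le c}\ \prod_{i>c}\chi_{l_i}(w)\prod_{j>c}\chi_{n_j}^*(w).\]
The determinant is positive, since it equals
\[\frac1{c!}\int_{x_1,\dots,x_c>0}\det(x_s^{l_i})\det(x_s^{n_j})\,e^{-x_1-\dots-x_c}\,dx,\]
and each alternant is the Vandermonde determinant times a Schur polynomial. At least one of the two products of fields is empty.
Products of $\chi$'s, or of $\chi^*$'s, with distinct decreasing index sequences are linearly independent, because their coefficients are
distinct alternants. So nonnegative Schur coefficients cannot produce a cancellation.
\end{proof}

This covers the Chern monomials used in \cite{C}. If $f$ is the product of the elementary symmetric polynomials of degrees
$\rho_1,\rho_2,\ldots\le a$, then it is Schur positive, and $\deg_cf=\sum_i\min(\rho_i,c)$.
Positivity cannot simply be dropped. For $a=b=2$ and $g=1$, the determinants for $s_2$ and $s_{11}$ are $18$ and $2$,
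so $f=s_2-9s_{11}$ has a smaller order.

\section{Bosonization and the $W$-Algebra}

We now identify all of the operators \eqref{Y}.

\begin{thm}\label{main}
For all $a,m\in\C$ and every partition $\lambda$, we have on $\cV_m$
\[Y(a,\sigma_\lambda,z)=(a)_\lambda\,z^{|\lambda|}\,\cY(e_{\lambda,a},z).\]
\end{thm}

\begin{proof}
The matrix element of either side from $e_{\mu,m}$ to $e_{\nu,m+a}$ is $z^{am+|\nu|-|\mu|}$ times a polynomial in $a$ and $m$.
We may therefore assume that $m$ is an integer, and that $a$ is an integer larger than $\ell(\lambda)$.

By \eqref{wedge} and \eqref{base}, both matrix elements vanish unless $U\subset V$. In that case, let $k_1,\dots,k_a$ be the weights of $V/U$.
By \eqref{wedge}, the matrix element of $z^{|\lambda|}\cY(e_{\lambda,a},z)$ is that of $\Gamma(a,z)$ multiplied by
$\det\binom{k_j-1}{l_i}/\det\binom{k_j-1}{a-i}$. By \eqref{sigma}, this ratio is $\sigma_\lambda(V-U)/(a)_\lambda$.
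Now apply \eqref{base} and \eqref{Y}.
\end{proof}

Thus the vertex algebra does not need to be enlarged. If $f=\sum_\lambda f_\lambda\sigma_\lambda$, then
\[Y(a,f,z)=\sum_\lambda f_\lambda\,(a)_\lambda\,z^{|\lambda|}\,\cY(e_{\lambda,a},z).\]
The failure of translation covariance observed in \cite{C} comes entirely from the factors $z^{|\lambda|}$.

Conversely, every field is obtained. If $a\notin\Z$, then no $(a)_\lambda$ vanishes. If $a\in\Z$, the insertions give
exactly the $e_{\lambda,a}$ for which $\lambda$ has no box of content $-a$. When $\lambda$ has $d$ such boxes,
$\cY(e_{\lambda,a},1)$ is a nonzero multiple of the $d$th derivative of $Y(a,\sigma_\lambda,1)$ in $a$.
In other words, the coefficient of $e_{\nu,m+a}$ in $\cY(e_{\lambda,a},1)e_{\mu,m}$ is always
\[\frac{(-1)^{|\mu|}\,Z_{\mu\nu}(a)\,\sigma_\lambda(V-U)}{H_\mu H_\nu\,(a)_\lambda},\]
and this quotient is a polynomial in $a$ and $m$.

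We turn to higher rank. Let $u=e_{\kappa,0}$, where $\kappa$ is a hook, and write $\cY(u,z)=\sum_pu_{(p)}z^{-p-1}$.
These fields are the fermion bilinears, and their modes generate the action of $W_{1+\infty}$, which includes the Heisenberg and Virasoro algebras.
The commutator formula for vertex algebras \cite{K} states that
\begin{equation}\label{comm}
[u_{(p)},\cY(v,z)]=\sum_{j\ge0}\binom pjz^{p-j}\,\cY(u_{(j)}v,z).
\end{equation}
It extends from integer to complex charges because the matrix elements are polynomials.

Let $\bm,\bn\in\C^r$, where $m_i-m_j$ and $n_i-n_j$ are not integers for $i\neq j$, and put $a=\sum_i(n_i-m_i)$.
The space $\cV_\bm=\cV_{m_1}\otimes\dots\otimes\cV_{m_r}$ has a basis $e_{\bmu,\bm}$ indexed by $r$-tuples of partitions.
We let $u_{(p)}$ act on it by the sum of its actions on the factors. Set
\begin{align*}
H^+_{\bmu,\bm}&=\prod_iH_{\mu^i}\prod_{i<j}(-1)^{|\mu^i|}Z_{\mu^i\mu^j}(m_j-m_i),\\
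H^-_{\bmu,\bm}&=\prod_i(-1)^{|\mu^i|}H_{\mu^i}\prod_{i<j}(-1)^{|\mu^j|}Z_{\mu^i\mu^j}(m_j-m_i).
\end{align*}
With $U_i=V_{\mu^i,m_i}$, $V_i=V_{\nu^i,n_i}$, $U=\sum U_i$ and $V=\sum V_i$, define
\[Y_{\bn,\bm}(f,z)\,e_{\bmu,\bm}=\sum_{\bnu}z^{p_1(V-U)-a(a+1)/2}\,
\frac{\prod_{i,j}Z_{\mu^i\nu^j}(n_j-m_i)}{H^-_{\bmu,\bm}H^+_{\bnu,\bn}}\,f(V-U)\,e_{\bnu,\bn}.\]
For $r=1$ this is \eqref{Y}. In general, the numerator is the Euler class of the Ext bundle on a product of two moduli spaces of
rank $r$ framed sheaves on $\mathbb P^2$, at $t_1+t_2=0$, with the mass absorbed into the framing weights \cite{Neg}.
By \eqref{Zsym}, $H^+H^-$ is the Euler class of the tangent space. So $Y_{\bn,\bm}(f,z)$ is the Ext operator with the insertion $f(V-U)$,
written in a rescaled fixed-point basis.

\begin{thm}\label{rank}
Suppose $a\notin\Z$, and define $\Phi(v,z)$, linearly in $v\in\cV_a$, by
\[Y_{\bn,\bm}(\sigma_\lambda,z)=(a)_\lambda\,z^{|\lambda|}\,\Phi(e_{\lambda,a},z).\]
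Then for every $v\in\cV_a$, every $u$ as above, and every $p\in\Z$,
\begin{equation}\label{ward}
u_{(p)}\Phi(v,z)-\Phi(v,z)u_{(p)}=\sum_{j\ge0}\binom pjz^{p-j}\,\Phi(u_{(j)}v,z).
\end{equation}
\end{thm}

\begin{proof}
Take $v=e_{\lambda,a}$. Each matrix element of \eqref{ward} is a power of $z$ times an identity between rational functions of $\bm,\bn$,
involving finitely many partitions. By Zariski density, it suffices to prove it when all $a_i=n_i-m_i$ are large positive integers.

On $\bigoplus_{k\in\Z}\cV_{m_i+k}$, the field $\Gamma(1,z)$ equals $\sum_{k\in m_i+\Z}\psi_kz^{k-1}$, where $\psi_k$ is again wedging with $e_k$.
Let $\Psi(z)$ be the sum of these $r$ fields, acting on the super tensor product, so that all of its modes anticommute.
For $\ell(\lambda)\le a$, let $\Psi_\lambda(z)$ be the component from $\cV_\bm$ to $\cV_\bn$ of
\[\partial^{(l_1)}\Psi(z)\cdots\partial^{(l_a)}\Psi(z),\qquad l_i=\lambda_i+a-i.\]
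We show that the $\Psi_\lambda(z)$ satisfy \eqref{ward}, and then that they are proportional to the $\Phi(e_{\lambda,a},z)$.

For $j\geq0$, the bilinear operator $u_{(j)}$ kills $e_{\emptyset,0}$, and its commutator with each $\psi_k$ is a multiple of some $\psi_{k'}$.
It therefore preserves the span of the $e_{\lambda,a}$ with $\ell(\lambda)\le a$. The same holds in charge one, so \eqref{comm} gives
$[u_{(p)},\Gamma(1,z)]=A\,\Gamma(1,z)$, where $A$ is a differential operator over $\C[z^{\pm1}]$, the same on every $\cV_m$.
Hence $[u_{(p)},\Psi(z)]=A\Psi(z)$. The Leibniz rule and anticommutativity now give
\[[u_{(p)},\Psi_\lambda(z)]=\sum_{\ell(\rho)\le a}c_{\lambda\rho}(z)\Psi_\rho(z),\]
with Laurent polynomials $c_{\lambda\rho}$ that do not depend on $r$. For $r=1$, \eqref{wedge} shows that the $\Psi_\rho(z)=\cY(e_{\rho,a},z)$ are
linearly independent over $\C[z^{\pm1}]$. So the $c_{\lambda\rho}$ are the coefficients prescribed by \eqref{comm}, which proves the first assertion.

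For the second, expand $\Psi_\lambda(z)$ as in \eqref{wedge}. Its matrix elements vanish unless $U_i\subset V_i$ for all $i$.
So do those of $Y_{\bn,\bm}(f,z)$, because of the factors $Z_{\mu^i\nu^i}(a_i)$. Assume these inclusions, and let $K_i=V_i/U_i$.
By \eqref{sigma}, the matrix element of $(a)_\lambda z^{|\lambda|}\Psi_\lambda(z)$ is that of $\Psi_\emptyset(z)$ times $\sigma_\lambda(V-U)$.
It remains to show that $\Psi_\emptyset(z)$ is a nonzero constant multiple of $Y_{\bn,\bm}(1,z)$. The powers of $z$ agree, so set $z=1$.

Factor the Vandermonde determinant in the weights of $K_1\oplus\dots\oplus K_r$, and apply the rank one case to each $K_i$.
Up to a nonzero constant independent of $\bmu,\bnu$, the matrix element of $\Psi_\emptyset(1)$ is
\begin{equation}\label{vdm}
\prod_i\frac{(-1)^{|\mu^i|}Z_{\mu^i\nu^i}(a_i)}{H_{\mu^i}H_{\nu^i}}\ \prod_{i<j}e(\overline{K_i}K_j),
\end{equation}
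where $e$ is the product of the weights. Now
\[\overline{K_i}K_j=-\overline{U_i}V_j-\overline{V_i}U_j+\overline{U_i}U_j+\overline{V_i}V_j.\]
Subtract the same identity for empty partitions, apply \eqref{E}, and take Euler classes. No weight is zero, since $m_j-m_i\notin\Z$.
We find that $e(\overline{K_i}K_j)$ is a nonzero constant times
\[\frac{Z_{\mu^i\nu^j}(n_j-m_i)\,Z_{\nu^i\mu^j}(m_j-n_i)}{Z_{\mu^i\mu^j}(m_j-m_i)\,Z_{\nu^i\nu^j}(n_j-n_i)}.\]
By \eqref{Zsym}, the second factor in the numerator is $(-1)^{|\nu^i|+|\mu^j|}Z_{\mu^j\nu^i}(n_i-m_j)$.
Substituting in \eqref{vdm} gives the matrix element of $Y_{\bn,\bm}(1,1)$, up to a constant.
\end{proof}

\section{The Hilbert Scheme}

Let the torus act on $\C^2$ with nonzero weights $t_1,t_2$, where $t_1/t_2\notin\Q_{>0}$, so that the fixed points of $\Hilb_k\C^2$ are isolated.
By homogeneity we may assume that $t_1t_2=-1$, and that $(t_1,t_2)=(-1,1)$ if $t_1+t_2=0$. Let $G_k$ be multiplication by $k!\ch_k$ of the tautological bundle.
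Its eigenvalue at the fixed point $\mu$ is
\[\sum_{\square\in\mu}c(\square)^k,\qquad c(i,j)=-(j-1)t_1-(i-1)t_2.\]

We recall the description of $\bigoplus_kH_T^*(\Hilb_k\C^2)$ in \cite{CO}, rescaling the Nakajima operators so that $[\alpha_i,\alpha_j]=i\delta_{i,-j}$.
The fixed points correspond to Jack functions, so $\alpha_{-1}$ adds a single box, by the Pieri rule. Lehn's formula \cite{L} reads
\[G_1=\frac12\sum_{i,j>0}(\alpha_{-i-j}\alpha_i\alpha_j+\alpha_{-i}\alpha_{-j}\alpha_{i+j})-\frac{t_1+t_2}2\sum_{i>0}(i-1)\alpha_{-i}\alpha_i.\]
By \cite[Theorem 1]{CO}, the Ext operator twisted by a character of weight $a$ is
\[\bW(z)=Q^az^{b\alpha_0}\exp\left(a\sum_{k>0}\frac{\alpha_{-k}z^k}k\right)\exp\left(-b\sum_{k>0}\frac{\alpha_kz^{-k}}k\right),\qquad b=a+t_1+t_2.\]
We have included the factor $Q^az^{b\alpha_0}$, so that $\bW(z)$ maps a copy $\cV_m$ of the cohomology to a copy $\cV_{m+a}$.
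We assume that $ab\ne0$, so that neither exponential is trivial.

An \emph{insertion} is a polynomial $F\in\C[m,G_k',G_k'':k\ge0]$. Let $\bW_F(z)$ be the operator obtained by multiplying the Euler class of the Ext bundle by $F$,
where $G_k'$ is taken from the source and $G_k''$ from the target. Thus $G'_k$ multiplies $\bW(z)$ by $G_k$ on the right, and $G_k''$ multiplies it on the left.
Say that $\bW_F$ is \emph{local} if there is a $K$ such that, on every $\cV_m$,
\[(z-w)^K\Big((z-w)^{-ab}\,\bW_F(z)\bW(w)-(w-z)^{-ab}\,\bW(w)\bW_F(z)\Big)=0.\]
Each power is expanded in its second variable. For $ab\in\Z$ this is ordinary locality relative to $\bW$, and it is the form of locality obeyed by
the fields \eqref{cY} for complex charges.

To analyze this condition, we represent operators by their normally ordered symbols. These are formal series in commuting variables $\alpha_n$, with $\alpha_0=m$.
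By degree we mean the total degree in these variables. Write $\partial_n=\partial/\partial\alpha_n$, and
\[J(w)=\sum_{n\ne0}\alpha_nw^{-n},\qquad h_{k,n}=[w^n]J(w)^k,\qquad g_k=\frac{h_{k+2,0}}{(k+1)(k+2)}.\]
The following is the equivariant form of the leading term found in \cite{LQW}. We include a proof.

\begin{lemma}\label{top}
The symbol of $G_k$ is $g_k$ plus terms of degree at most $k+1$.
\end{lemma}

\begin{proof}
All operators in this proof change the number of points by a fixed amount, so Wick's formula has finite coefficients.
It shows that a commutator of symbols of degrees $d,d'$ has degree at most $d+d'-2$. The part of that degree is the Poisson bracket of the leading terms,
determined by $\{\alpha_i,\alpha_j\}=i\delta_{i,-j}$. Using $\partial_ih_{k,n}=kh_{k-1,n+i}$, we compute
\begin{equation}\label{poisson}
\left\{g_k,\frac{h_{j+1,1}}{j+1}\right\}=\frac{h_{j+k+1,1}}{j+k+1}.
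\end{equation}

Let $A_j=\ad(G_1)^j\alpha_{-1}$. Since $\alpha_{-1}$ adds one box, $[G_k,A_j]=A_{j+k}$.
The lemma is clear for $G_1$, so by \eqref{poisson}, $A_j$ has degree $j+1$ and leading term $h_{j+1,1}/(j+1)$.
Put $\Delta=G_k-\no{g_k}$. By \eqref{poisson} again, $[\Delta,A_j]$ has degree at most $j+k$.

Now $A_0=\alpha_{-1}$ and $A_1=\sum_{i>0}\alpha_{-i-1}\alpha_i$, so that
\[n[\Delta,\alpha_{-n-1}]=[[\Delta,A_1],\alpha_{-n}]+[A_1,[\Delta,\alpha_{-n}]].\]
By induction, $[\Delta,\alpha_{-n}]=n\,\partial_n\Delta$ has degree at most $k$ for all $n>0$. Since $\Delta$ preserves the number of points,
each of its nonconstant monomials contains some $\alpha_n$ with $n>0$. Hence $\Delta$ has degree at most $k+1$.
\end{proof}

Consider an operator $\no{P\,\bW(1)}$, where $P$ has finite degree. Moving $\alpha_n$ to the right through $\bW(1)$ adds $a$ to it, and moving $\alpha_{-n}$ to the left adds $-b$, for $n>0$.
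So Wick's formula and Lemma \ref{top} give two rules. Multiplication by $G_k$ on either side replaces $P$ by $g_kP$, up to terms of degree less than $\deg P+k+2$.
The commutator with $G_k$ replaces $P$ by $d_kP$, up to terms of degree less than $\deg P+k+1$, where
\[d_k=a\sum_{n>0}\partial_ng_k+b\sum_{n<0}\partial_ng_k.\]
In particular, $\bW_F(1)=\no{P\,\bW(1)}$ for some $P$ of finite degree.

By homogeneity we may set $z=1$ in the definition of locality. Normal ordering the two products turns it into
\[(1-w)^K(P^+-P^-)=0.\]
Here $P^+$ is obtained from $P$ by $\alpha_n\mapsto\alpha_n+aw^n$ for $n\ge0$, and $P^-$ by $\alpha_n\mapsto\alpha_n-bw^n$ for $n<0$.
Taking the part of highest degree, we see that the leading term $P_{\rm top}$ of a local operator satisfies
\begin{equation}\label{nabla}
(1-w)^K\,\nabla P_{\rm top}=0,\qquad\nabla=a\sum_{n\ge0}w^n\partial_n+b\sum_{n<0}w^n\partial_n.
\end{equation}

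Next, let
\[\xi_j=b\sum_{n\ge0}n^j\alpha_n+a\sum_{n<0}n^j\alpha_n\quad(j\ge0),\qquad\text{so that}\quad\xi_0=b\alpha_0+d_0.\]
The series $\xi_j^+-\xi_j$ and $\xi_j^--\xi_j$ are the two expansions of $ab\,(w\partial_w)^j(1-w)^{-1}$.
Hence every polynomial $P$ in the $\xi_j$ gives a local operator.
Let $\eta_1,\eta_2,\dots$ be a list consisting of $\alpha_0$, the $g_k$ for $k\ge0$, and, if $a\ne b$, the $d_k$ for $k\geq1$.

\begin{lemma}\label{indep}
The $\xi_j$ and $\eta_i$ are algebraically independent. If a polynomial $\Theta(\xi,\eta)$ satisfies $(1-w)^K\nabla\Theta=0$ for some $K$,
then it does not involve the $\eta_i$.
\end{lemma}

\begin{proof}
Call $\sum_nc_nw^n$ \emph{polynomial} if $c_n$ is a polynomial function of $n\in\Z$, or equivalently if a power of $1-w$ annihilates it.
The series $\nabla\xi_j=ab\sum_nn^jw^n$ are a basis of such series. We evaluate at the point $J_0$ where $\alpha_1=\alpha_{-1}=1$ and all other $\alpha_n$ vanish,
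and also write $J_0=w+w^{-1}$. We claim that at this point, the $\nabla\eta_i$ are linearly independent modulo polynomial series.

For $n\ne0$, we have at $J_0$
\[\partial_ng_k=[w^n]\frac{J_0^{k+1}}{k+1},\qquad\partial_nd_k=[w^n]\,J_0^k\,\epsilon(w),\qquad
\epsilon(w)=a\sum_{j>0}w^{-j}+b\sum_{j>0}w^j.\]
Let $\eta=c\alpha_0+\sum_{k\ge0}r_kg_k+\sum_{k\ge1}s_kd_k$ be a finite combination of the $\eta_i$, and suppose that $\nabla\eta$ is polynomial at $J_0$.
Its coefficients are constant for large $n$, and hence for all $n$. So for a suitable $s_0$, all partial derivatives of $\eta+s_0\xi_0$ vanish at $J_0$.
Those with $n\neq0$ give
\begin{equation}\label{RS}
R(J_0)+S(J_0)\epsilon(w)=C,\qquad R(x)=\sum_{k\geq0}\frac{r_kx^{k+1}}{k+1},\quad S(x)=\sum_{k\ge0}s_kx^k,
\end{equation}
where $C$ is a constant.

If $a=b$, then $S=s_0$, and this is zero because $\epsilon$ is not a Laurent polynomial. If $a\ne b$, multiply \eqref{RS} by $1-w$ to get
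\[S(J_0)(bw-a)=(C-R(J_0))(1-w).\]
If $S\ne0$, this makes $(bw-a)/(1-w)$ invariant under $w\mapsto w^{-1}$. But its values at $0$ and $\infty$ are $-a$ and $-b$, a contradiction.
So $S=0$ in both cases. Then $R=0$ by \eqref{RS}, and the derivative $\partial_0$ gives $c=0$. This proves the claim.

Thus any finitely many of the $\nabla\xi_j$ and $\nabla\eta_i$ are linearly independent at $J_0$, and the first statement follows from the Jacobian criterion.
For the second, increase $K$ until $(1-w)^K$ annihilates all the $\nabla\xi_j$ that occur. Then
\[\sum_i\frac{\partial\Theta}{\partial\eta_i}\,(1-w)^K\nabla\eta_i=0.\]
By the claim, the matrix of coefficients of the finitely many series $(1-w)^K\nabla\eta_i$ in this sum has a maximal minor that is nonzero at $J_0$.
Formal series in the $\alpha_n$ form an integral domain, so every $\partial\Theta/\partial\eta_i$ vanishes on $(\xi,\eta)$.
By the first statement, it is the zero polynomial.
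\end{proof}

We can now describe all local insertions.

\begin{thm}\label{hilb}
Suppose that $a(a+t_1+t_2)\ne0$, and let $F$ be any insertion.
\begin{enumerate}
\item If $t_1+t_2=0$, then $\bW_F$ is local if and only if $\bW_F(z)=Y(a,f,z)$ for some $f\in\Lambda$.
\item If $t_1+t_2\ne0$, then $\bW_F$ is local if and only if $F=h(bm+G_0''-G_0')$ for some polynomial $h$. In this case $\bW_F(z)=h(z\partial_z)\bW(z)$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with part 2. The ring of insertions is freely generated by
\[D=bm+G_0''-G_0',\qquad m,\qquad G_k'\ \ (k\ge0),\qquad G_k''-G_k'\ \ (k\ge1).\]
Give these generators the weights $1,\ 1,\ k+2,\ k+1$. Inserting $D$ applies $z\partial_z$. So inserting a polynomial in $D$ gives a symbol $P$ that is a polynomial in the $\xi_j$,
and hence a local operator.

Conversely, let $\bW_F$ be local, and let $F_{\rm top}$ be the part of $F$ of highest weight. By the two rules following Lemma \ref{top},
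\[P_{\rm top}=F_{\rm top}(\xi_0,\alpha_0,g_k,d_k),\]
since the right side is nonzero by Lemma \ref{indep}. By \eqref{nabla} and Lemma \ref{indep}, $F_{\rm top}$ is a multiple of a power of $D$.
Subtract it, and conclude by induction on the weight.

In part 1 we have $a=b$ and $\bW(z)=Y(a,1,z)$. By \eqref{cY}, $\cY(e_{\lambda,a},1)=\no{P_\lambda\bW(1)}$, where the $P_\lambda$ form a basis of $\C[\xi_0,\xi_1,\dots]$.
So Theorem \ref{main} shows that every $Y(a,f,z)$ is local.

For the converse, note that
\[V-U=q^m\left(\frac{q^a-1}{1-q^{-1}}+(q-1)(q^aB_\nu-B_\mu)\right).\]
Solving for $B_\nu$ expresses each $G_k''$ as a polynomial in $m$, the $G_j'$ and the $p_j(V-U)$. We may therefore write
$F=\sum_\lambda\sigma_\lambda(V-U)F_\lambda$, with $F_\lambda\in\C[m,G'_k]$. By Theorem \ref{main}, $\bW_F(1)$ is the image of
\[\Theta=\sum_\lambda(a)_\lambda\,P_\lambda\otimes F_\lambda\ \in\ \C[\xi_j]\otimes\C[m,G_k']\]
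under the map sending $P\otimes F'$ to $\no{P\,\bW(1)}$ multiplied on the right by $F'$.
Give $\xi_j$ and $m$ weight $1$, and $G_k'$ weight $k+2$. As before, the leading term of the symbol is $\Theta_{\rm top}(\xi_j,\alpha_0,g_k)$.
If $\bW_F$ is local, then \eqref{nabla} and Lemma \ref{indep} show that $\Theta_{\rm top}$ involves only the $\xi_j$.
Its image is local, so we may subtract it and repeat. Thus $\Theta$ involves only the $\xi_j$, which means that $F_\lambda$ is constant whenever $(a)_\lambda\ne0$.
The remaining $\lambda$ contribute nothing, and so $\bW_F(z)=Y(a,f,z)$ with $f=\sum_{(a)_\lambda\ne0}F_\lambda\sigma_\lambda$.
\end{proof}

The operator $\bW$ by itself does not detect this dichotomy. Rescaling the creation and annihilation operators by reciprocal factors, and relabeling the charges,
turns it into $\Gamma(\sqrt{ab},z)$ for any torus. It is the tautological classes that single out the action $t_1+t_2=0$ used in \cite{C}.

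\begin{thebibliography}{99}

\bibitem{AFLT} V.~Alba, V.~Fateev, A.~Litvinov and G.~Tarnopolskiy, \emph{On combinatorial expansion of the conformal blocks arising from AGT conjecture}, Lett. Math. Phys. 98 (2011), 33--64.

\bibitem{C} E.~Carlsson, \emph{Vertex operators, Grassmannians, and Hilbert schemes}, arXiv:0910.5528.

\bibitem{CNO} E.~Carlsson, N.~Nekrasov and A.~Okounkov, \emph{Five dimensional gauge theories and vertex operators}, Mosc. Math. J. 14 (2014).

\bibitem{CO} E.~Carlsson and A.~Okounkov, \emph{Exts and vertex operators}, Duke Math. J. 161 (2012), arXiv:0801.2565.

\bibitem{DM} V.~Dotsenko and S.~Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.

\bibitem{FL} V.~Fateev and A.~Litvinov, \emph{Integrable structure, W-symmetry and AGT relation}, arXiv:1109.4042.

\bibitem{GM} P.~Gavrylenko and A.~Marshakov, \emph{Free fermions, W-algebras and isomonodromic deformations}, arXiv:1605.04554.

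\bibitem{Groj} I.~Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and vertex operators}, Math. Res. Lett. 3 (1996).

\bibitem{K} V.~Kac, \emph{Vertex algebras for beginners}, second edition, Amer. Math. Soc., 1998.

\bibitem{KMZ} S.~Kanno, Y.~Matsuo and H.~Zhang, \emph{Virasoro constraint for Nekrasov instanton partition function}, arXiv:1207.5658.

\bibitem{KV} C.~Korff and M.~Vasilev, \emph{Equivariant quantum cohomology of Grassmannians via the Clifford algebra}, arXiv:2606.06352.

\bibitem{L} M.~Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999).

\bibitem{LQW} W.-P.~Li, Z.~Qin and W.~Wang, \emph{Hilbert schemes and W algebras}, arXiv:math/0111047.

\bibitem{LS} W.-P.~Li and Z.~Shi, \emph{The canonical class and Chern character operators on Hilbert schemes of points}, arXiv:2610.14491.

\bibitem{LiS} J.-M.~Liou and A.~Schwarz, \emph{Equivariant cohomology of infinite-dimensional Grassmannian and shifted Schur functions}, arXiv:1201.2554.

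\bibitem{Nak} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. 145 (1997).

\bibitem{Neg} A.~Negu\c{t}, \emph{Exts and the AGT relations}, Lett. Math. Phys. 106 (2016).

\bibitem{OO} A.~Okounkov and G.~Olshanski, \emph{Shifted Schur functions}, St. Petersburg Math. J. 9 (1998), arXiv:q-alg/9605042.

\bibitem{X} X.~Xiao, \emph{The double of representations of cohomological Hall algebra for $A_1$-quiver}, arXiv:1407.7593.

\end{thebibliography}
\end{document}
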